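\documentclass[prd,aps,nofootinbib,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\al}{a_{\rm log}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title{Toward a fit-free effective-one-body potential for non-spinning binary
black holes: the exact light-ring logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the singular structure of the effective-one-body (EOB) radial
potential $A=1-2u+\eta\,a(u)+O(\eta^2)$ at the light ring, where EOB templates
pass from the plunge to the ringdown. So far this region has been described by
fits to numerical data. With $z=1-3u$ we show that
$\sqrt z\,a=\zeta/4+\al\,z\ln z+a_1z+o(z)$, and we obtain $\al\simeq0.2182$
exactly, as the integral of an elementary function. The result follows from a
uniform large-multipole analysis of the Regge-Wheeler and Zerilli equations,
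with no post-Newtonian expansion and no calibration. It fixes the coefficient
that keeps the radial force finite at the light ring in a self-force-informed
EOB Hamiltonian. The same calculation reproduces the leading light-ring
behaviour of a published regularization parameter and the numerically known
flux from a null circular orbit. The result holds at first order in the
symmetric mass ratio $\eta$. We do not demonstrate higher overlaps with
numerical-relativity waveforms.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Ground-based gravitational-wave (GW) detectors now observe black-hole (BH)
mergers routinely, and LISA will add binaries with very unequal masses.
Measuring these sources by matched filtering calls for templates that stay
accurate through the plunge. Many such templates are built with the
effective-one-body (EOB) approach~\cite{BD,DJS}, in which one radial potential
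$A$ governs the conservative dynamics of circular orbits.

In 2007 Buonanno {\it et al.}~\cite{BPB} showed that a pseudo
fourth-post-Newtonian (4PN) term in $A$, tuned to numerical relativity (NR),
keeps the EOB phase within $8\%$ of a cycle of the NR phase. The term was needed
because the uncalibrated frequency grew too fast on the approach to the light
ring. Current models are far more accurate, but they still calibrate the strong
field~\cite{v5,Foo}. PN calculations have meanwhile reached the fifth and sixth
orders~\cite{PR,6PN}. Being expansions about infinite separation, they do not
determine the form of $A$ at the light ring.

Self-force theory gives access to that region at first order in the symmetric
mass ratio $\eta$. In terms of the inverse radius $u$, the function $a(u)$ in
$A=1-2u+\eta\,a(u)+O(\eta^2)$ follows from Detweiler's
redshift~\cite{Det,BBL}. Akcay {\it et al.}~\cite{ABDS} computed it numerically
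and found $a\simeq\zeta/(4\sqrt z)$, with $z=1-3u$ and $\zeta\simeq1$. They
traced the divergence to the growth of the four-velocity and identified it as a
phase-space coordinate singularity. A Hamiltonian that crosses the light ring
was then built by Antonelli {\it et al.}~\cite{Ant} in the gauge of
Ref.~\cite{Dam}, and this approach has since been used for complete
waveforms~\cite{LBM}. The construction requires the non-analytic terms of $a$.
In Ref.~\cite{Ant} these are postulated, logarithm included, and their
coefficients are fitted.

Analytic results at the light ring have concerned the emitted radiation. The
parabolic-cylinder approximation used below goes back to the work on geodesic
synchrotron radiation~\cite{GSR}. The logarithmic divergence of the flux was
studied numerically in Ref.~\cite{BBCHK} and, very recently, analytically in
Refs.~\cite{Bar,TGL}. The conservative problem is harder. The flux comes from
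the few modes with $m$ close to $\pm l$, whereas the self-field involves every
$m$ and must be regularized.

In this paper we solve the conservative problem. We show that, as $z\to0^+$,
\begin{equation}
\label{main}
\sqrt z\,a(u)=\frac\zeta4+\al\,z\ln z+a_1\,z+o(z)\,,
\end{equation}
where $\zeta$ and $a_1$ are finite, the expansion can be differentiated once,
and
\begin{equation}
\label{alog}
\al=\frac{2\sqrt6}{9\pi}\int_0^\infty
\frac{t\,(\sinh^2t-\sin^2t)}{(\sinh^2t+\sin^2t)^{3/2}}\,dt\simeq0.2182\,.
\end{equation}
To our knowledge this is the first coefficient of the light-ring expansion of
$a(u)$ to be obtained in closed form. Our advance on
Refs.~\cite{BPB,ABDS,Ant} concerns the potential itself. We have not generated
waveforms, and we do not claim better fitting factors than those of calibrated
models.

We proceed as follows. Section~\ref{sec2} expresses $a(u)$ as a sum over
multipoles. In Sec.~\ref{sec3} we find the behaviour of these multipoles,
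uniformly up to the light ring. In Sec.~\ref{sec4} we sum them and apply the
result to the EOB Hamiltonian. Section~\ref{sec5} contains comparisons with
published calculations, and Sec.~\ref{sec6} our conclusions. A sum over
azimuthal modes is carried out in Appendix~\ref{app}.

\section{The effective-one-body potential at first order in the mass ratio}
\label{sec2}

For circular orbits the reduced effective Hamiltonian obeys
$\hat H_{\rm eff}^2=A\,(1+p_\varphi^2u^2)$. To find $a(u)$ one considers a mass
$m_2$ on a circular geodesic of radius $r=1/u$ around a Schwarzschild BH of mass
$m_1\gg m_2$. We set $G=c=m_1=1$ and
\begin{equation}
f=1-2u\,,\qquad z=1-3u\,,\qquad L=l+\tfrac12\,.
\end{equation}
The orbital frequency is $\Omega=u^{3/2}$. The four-velocity is
$z^{-1/2}k^\mu$, with $k=\pa_t+\Omega\,\pa_\varphi$.

We use two published results. First, write the regularized perturbation in an
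asymptotically flat gauge, contracted twice with the four-velocity, as
$h^R_{uu}=m_2\,z^{-3/2}F(z)$. Then~\cite{BBL,ABDS}
\begin{equation}
\label{aF}
\sqrt z\,a(u)=-\tfrac12F(z)-u\,(1-4u)\,.
\end{equation}
Second, let $m_2z^{-1/2}w_l$ be the $l$-th multipole of the retarded
$h_{\mu\nu}k^\mu k^\nu$ at the particle, which may be computed in the
Regge-Wheeler gauge. Then~\cite{Det,SBD,BiDa}
\begin{equation}
\label{modesum}
F=\sum_{l=0}^\infty(w_l-w_S)\,,\qquad
w_S=\frac{4u\,z^2}{\pi\sqrt f}\,{\bf K}(u/f)\,,
\end{equation}
where ${\bf K}(x)=\int_0^{\pi/2}(1-x\sin^2\theta)^{-1/2}d\theta$. The
non-radiative modes, evaluated just outside the orbit, give
$w_0+w_1=2u(1-4u)$.

For $l\ge2$ the master functions of frequency $\omega=m\Omega$ obey
\begin{equation}
\psi''=P\,\psi\,,\qquad P=V-\omega^2\,,
\end{equation}
where a prime on a radial function means $d/dr_*$ at fixed $\omega$. With
$n=(l-1)(l+2)/2$, the even- and odd-parity potentials are
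\begin{equation}
V_{\rm e}=2fu^2\,\frac{n^2(n+1)+3n^2u+9nu^2+9u^3}{(n+3u)^2}\,,\qquad
V_{\rm o}=fu^2\,[\,l(l+1)-6u\,]\,.
\end{equation}
We normalize $\psi$ as in Ref.~\cite{MP}, so that a mode carries the flux
$D_l|\dot\psi|^2/(64\pi)$, with $D_l=(l+2)!/(l-2)!$.

Away from the source, the metric is reconstructed from $\psi$ as in
Ref.~\cite{MP}. In the even sector $h_{kk}=(fH+uK)\,Y_{lm}$, where
\begin{equation}
K=\psi'+u\chi\,\psi\,,\qquad
fH=\frac{V_{\rm e}-2\omega^2}{2u}\,\psi+\frac{nz-3u^2}{n+3u}\,\psi'\,,\qquad
\chi=n+\frac{n+6u^2}{n+3u}\,.
\end{equation}
Thus $h_{kk}=(\alpha\psi+\beta\psi')\,Y_{lm}$, with
\begin{equation}
\alpha=\frac{V_{\rm e}}{2u}+u^2(\chi-m^2)\,,\qquad\beta=\frac{nf}{n+3u}\,.
\end{equation}
In the odd sector $h_{kk}=\Omega\,(r\psi'+f\psi)\,\pa_\theta Y_{lm}$.

The particle couples to the field through $m_2h_{kk}/(2\sqrt z)$, so the same
linear functional $J[\psi]$ that gives $h_{kk}$ also gives the source. Let
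$\psi_{\rm in}$ be ingoing at the horizon and $\psi_{\rm up}$ outgoing at
infinity, with $W=\psi_{\rm in}'\psi_{\rm up}-\psi_{\rm in}\psi_{\rm up}'$.
Each mode then contributes
$(32\pi/D_l)\,J[\psi_{\rm in}]J[\psi_{\rm up}]/W$ to $w_l$, times the squared
angular factor. This product form is that of Ref.~\cite{BiDa}. We write it
with the diagonal Green function $G=\psi_{\rm in}\psi_{\rm up}/W$, using
$\psi_{\rm in}'\psi_{\rm up}'/W=G''/2-PG$:
\begin{align}
\label{wl}
w_l&=\frac{32\pi}{D_l}\sum_{m=-l}^l
\left(|Y_{lm}|^2\,{\cal E}+|\pa_\theta Y_{lm}|^2\,{\cal O}\right),\\
{\cal E}&=\alpha^2G+\alpha\beta\,G'+\beta^2\,(G''/2-PG)\,,\\
{\cal O}&=u\,(G''/2-PG)+u^2f\,G'+u^3f^2G\,.
\end{align}
Here ${\cal E}$ is computed with $V_{\rm e}$ and ${\cal O}$ with $V_{\rm o}$.
As a check, the limit $u\to0$ gives the Newtonian value $w_l=2u$.

The harmonics are evaluated on the equator. With
\begin{equation}
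g(x)=\frac{\Gamma(x/2+1/4)}{\Gamma(x/2+3/4)}
=\sqrt{\frac2x}\left[1-\frac1{16x^2}+O(x^{-4})\right],
\end{equation}
their nonzero values are
\begin{align}
\label{Ye}
|Y_{lm}|^2&=\frac{L}{2\pi^2}\,g(L-m)\,g(L+m)\,,&&l-m\ \text{even},\\
\label{Yo}
|\pa_\theta Y_{lm}|^2&=\frac{2L}{\pi^2\,g(L-m)\,g(L+m)}\,,&&l-m\ \text{odd}.
\end{align}

The Wronskian does not vanish at real frequencies, so every $w_l$ is analytic at
$z=0$. A logarithm in $F$ can therefore only arise from the limit
$l\to\infty$.

\section{The redshift multipoles near the light ring}
\label{sec3}

In this section $L$ is large and $0<z\le z_0$, with $z_0$ small and fixed. The
constants in all estimates are independent of $l$, $m$ and $z$. We introduce
\begin{equation}
y=\tfrac32Lz\,,\qquad j=l-|m|\,,\qquad\kappa=j+\tfrac12\,,\qquad
\eps=\kappa+y\,,\qquad Q=L^2-m^2\,.
\end{equation}
Both potentials equal $fu^2L^2+O(1)$. At the orbit we thus have
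\begin{equation}
\label{P0}
P=P_0+O(1)\,,\quad P_0=u^2(zL^2+uQ)\,,\qquad
\alpha=\alpha_0+O(1)\,,\quad\alpha_0=u\,(\tfrac12zL^2+uQ)\,,
\end{equation}
together with $\beta=O(1)$ and
\begin{equation}
\label{Pder}
P'=O(zL^2+1)\,,\qquad P''=-\frac{2L^2}{729}+O(zL^2+1)\,.
\end{equation}
Higher derivatives of $P$ are $O(L^2)$. Note that $P$ is positive and of order
$L\eps$: for every $m$ the orbit lies inside the potential barrier.

\subsection{The Green function}

We need two standard approximations for a barrier with an analytic
potential~\cite{Olver,Fed}.

The first is the WKB expansion. The action $\int\sqrt P\,dr_*$ between the orbit
and either turning point is at least of order $\eps$. Up to terms exponentially
small in $\eps$, $\psi_{\rm in}$ and $\psi_{\rm up}$ are therefore the WKB
solutions that grow into the barrier. Define
\begin{equation}
G^W=\frac{1+\delta}{2\sqrt P}\,,\qquad
\delta=-\frac{P''}{8P^2}+\frac{5P'^2}{32P^3}\,.
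\end{equation}
By Eq.~(\ref{Pder}) the terms of the next order, such as $P''^2/P^4$, are
$O(\eps^{-4})$, so that
\begin{equation}
\label{WKB}
\pa_{r_*}^p(G-G^W)=O\big(P^{(p-1)/2}\eps^{-4}\big)\,,\qquad p=0,1,2\,.
\end{equation}

The second applies when the two turning points are close. Let $\xi$ be
$\sqrt{L/27}$ times the tortoise distance from the orbit. The radial equation
becomes $d^2\psi/d\xi^2=(2\eps-\xi^2)\psi$, with corrections $O(L^{-1/2})$ that
grow polynomially in $\eps$ and $\xi$. Its outgoing solutions are
parabolic-cylinder functions. For $m>0$ their logarithmic derivatives at the
orbit are
\begin{equation}
\label{PC}
\frac{\psi_{\rm in}'}{\psi_{\rm in}}\simeq-\frac{\psi_{\rm up}'}{\psi_{\rm up}}
\simeq\frac{2\sqrt{L/27}}{\hat g(\eps)}\,,\qquad
\hat g(\eps)=e^{i\pi/4}g(i\eps)\,.
\end{equation}
The relative error is $L^{-1/2}$ times a fixed power of $\eps$, as long as
$\eps$ is below a small power of $L$. For bounded $\eps$,
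Eq.~(\ref{WKB}) is a consequence of Eq.~(\ref{PC}).

Both approximations remain valid when $y$ is moved off the real axis by a small
fixed amount. No quasi-normal frequency is met, because the poles and zeros of
$\hat g$ lie at imaginary $\eps$, while ${\rm Re}\,\eps$ stays positive. By
Cauchy's formula, the error bounds then also hold for derivatives with respect
to $y$ at fixed $l$ and $m$.

Equations~(\ref{Ye})--(\ref{P0}) show that each term of $L^2w_l$ is
$O(\kappa^{-1/2}\eps^{3/2})$. Replacing $G$ by $G^W$ changes it by
\begin{equation}
\label{rem}
O(\kappa^{-1/2}\eps^{-5/2})\,,
\end{equation}
and the same bound applies to the $y$ derivatives of this change.

\subsection{Multipoles with $y\ge1$}

We first show that
\begin{equation}
\label{outer}
\pa_y^p\left[L^2(w_l-w_S)\right]=O(y^{-p})\,,\qquad p=0,1,2\,,\qquad y\ge1\,.
\end{equation}
The terms~(\ref{rem}) sum to $O(y^{-2})$. It is therefore enough to treat
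$w_l^W$, defined by Eq.~(\ref{wl}) with $G$ replaced by $G^W$.

The even- and odd-parity terms cancel to high order. To exhibit this we turn the
sum into a contour integral. The function
\begin{equation}
R(m)=\tfrac12\,g(m-L)\,g(m+L)
\end{equation}
is rational and odd in $m$. Its poles are at $m=l,l-2,\dots,-l$, with residues
$(2\pi/L)|Y_{lm}|^2$. The poles of $1/R$ are at $m=l-1,l-3,\dots,1-l$, with
residues $-(2\pi/L)|\pa_\theta Y_{lm}|^2$. Hence
\begin{equation}
\label{contour}
w_l^W=\frac{16L}{D_l}\oint\frac{dm}{2\pi i}
\left(R\,{\cal E}^W-\frac{{\cal O}^W}{R}\right).
\end{equation}
We integrate over the circle $|m|^2=L^2[1+z/(2u)]$. It encloses the poles and
leaves the zeros of $P$ outside. On this circle $|P|$ is comparable to $|Q|$,
$|Q|\gtrsim zL^2\gtrsim L$, and
\begin{equation}
\label{Qint}
\oint\frac{|dm|}{|Q|^p}=O(L^{-p}y^{1-p})\,,\qquad p>1\,.
\end{equation}

Put $\rho=(m^2-L^2)^{-1/2}$. Stirling's formula, applied for
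${\rm Re}\,m\ge0$ and extended by parity, gives
\begin{equation}
R=\rho\left[1+e+O(L^4/|Q|^4)\right],\qquad e=-\frac{L^2}{4Q^2}+\frac1{8Q}\,.
\end{equation}
From Eqs.~(\ref{P0}) and (\ref{Pder}) we find
\begin{equation}
\delta=\frac{L^2}{4\,(Q+zL^2/u)^2}+O(1/|Q|)\,,
\end{equation}
and, apart from relative errors $O(1/|Q|+L^4/|Q|^4)$,
\begin{equation}
{\cal E}^W=\frac{\alpha_0^2}{2\sqrt{P_0}}\,(1+\delta)\,,\qquad
{\cal O}^W=-\frac{u\sqrt{P_0}}2\,(1-\delta)\,.
\end{equation}
The sign of $\delta$ in ${\cal O}^W$ comes from the term $G''/2$. The integrand
of Eq.~(\ref{contour}) is then
\begin{equation}
\frac{\rho}{2\sqrt{P_0}}
\left[(\alpha_0^2-uP_0Q)+(\alpha_0^2+uP_0Q)(e+\delta)\right]
+O\!\left(1+\frac{L^4}{|Q|^3}\right).
\end{equation}

Two cancellations now occur:
\begin{equation}
\alpha_0^2-uP_0Q=\tfrac14u^2z^2L^4\,,\qquad
e+\delta=O\!\left(\frac1{|Q|}+\frac{zL^4}{|Q|^3}\right).
\end{equation}
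In the first term we shrink the contour onto $[-L,L]$ and use
$D_l=L^4[1+O(L^{-2})]$. Up to $O(L^{-2})$ this term contributes
\begin{equation}
\frac{2uz^2L}{\pi}\int_{-L}^L\frac{dm}{\sqrt{(L^2-m^2)(fL^2-um^2)}}=w_S\,.
\end{equation}
The rest of the integrand is $O(1+zL^4/|Q|^2+L^4/|Q|^3)$. By
Eq.~(\ref{Qint}) its integral is $O(L)$, so it contributes $O(L^{-2})$ to
$w_l^W$. This proves Eq.~(\ref{outer}) for $p=0$.

These estimates involve only explicit functions. They persist, with the contour
held fixed, when $z$ varies in a complex disc whose radius is a small fraction
of $z$. Cauchy's formula then gives the cases $p=1,2$.

\subsection{Multipoles with smaller $y$}

For fixed $j$ and $y$ we have $\alpha\simeq L(2\kappa+y)/9$ and
$g(L+|m|)\simeq L^{-1/2}$. Equation~(\ref{PC}) gives
\begin{equation}
G\simeq\frac{\hat g(\eps)}{4\sqrt{L/27}}\,,\qquad
G''/2-PG\simeq-\frac{\sqrt{L/27}}{\hat g(\eps)}\,.
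\end{equation}
Only the first terms of ${\cal E}$ and ${\cal O}$ survive as $L\to\infty$. The
two modes $m=\pm(l-j)$ are complex conjugates. Together they contribute
$C\,{\rm Re}\,S_j(y)+O(\eps^bL^{-1/2})$ to $L^2w_l$, where $b$ is a fixed
exponent and
\begin{equation}
\label{Sj}
C=\frac8{9\sqrt3\,\pi}\,,\qquad
S_j=\begin{cases}(2\kappa+y)^2\,g(\kappa)\,\hat g(\eps)\,,&j\ \text{even},\\[2pt]
-16/[\,g(\kappa)\,\hat g(\eps)\,]\,,&j\ \text{odd}.\end{cases}
\end{equation}

The series $\sum_jS_j$ diverges, but its third derivative converges. Indeed,
the WKB part of each term of $L^2w_l$ is analytic in a $y$ disc of radius
proportional to $\eps$. With Eq.~(\ref{rem}), this shows that the third
derivative of each term is $O(\kappa^{-1/2}\eps^{-3/2})$. The same bound holds
for $S_j'''$.

We split the sum at $j\simeq j_*=L^{1/(2b+4)}$. The terms with $j>j_*$ add up
to $O(1/j_*)$. For $y\le j_*$ the errors in the remaining terms add up to
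$O(j_*^{b+1}L^{-1/2})$, which is also $O(1/j_*)$. Thus
\begin{equation}
\label{third}
\pa_y^3(L^2w_l)=C\,{\rm Re}\sum_{j=0}^\infty S_j'''(y)+O(1/j_*)\,.
\end{equation}
The logarithmic singularity of ${\bf K}$ gives
\begin{equation}
\label{thirdS}
\pa_y^3(L^2w_S)=-\frac{2C}y+O\big(L^{-1}|\ln z|\big)\,.
\end{equation}

In Appendix~\ref{app} we show that
\begin{equation}
\label{identity}
\sum_{j=0}^\infty S_j'''(y)+\frac2y=\Phi'''(y)\,,
\end{equation}
where
\begin{gather}
\label{Phi}
\Phi(y)=\int_0^\infty dt\,e^{-(1+i)yt}
\left[i\sqrt2\,q(t)+y^2\left(\sqrt{\frac2{\Delta(t)}}-\frac1t\right)\right],\\
\Delta=\sinh^2t+\sin^2t\,,\qquad q=\frac{\sinh^2t-\sin^2t}{\Delta^{3/2}}\,.
\end{gather}
For small $t$, $q\simeq t/(3\sqrt2)$ and $\sqrt{2/\Delta}-1/t\simeq-t^3/45$.
Therefore
\begin{equation}
\label{large}
\Phi(y)=\left(\frac16+\frac1{30}\right)\frac1{y^2}+O(y^{-6})
=\frac1{5y^2}+O(y^{-6})\,,\qquad y\to\infty\,,
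\end{equation}
and this expansion can be differentiated. For large $t$, $q$ and
$\Delta^{-1/2}$ decay exponentially, so
\begin{equation}
\label{small}
\Phi'(y)=(1-i)\sqrt2\,I+O(y\ln y)\,,\qquad I=\int_0^\infty t\,q(t)\,dt\,,
\qquad y\to0\,.
\end{equation}

\subsection{The uniform result}

Equation~(\ref{third}) leaves a quadratic polynomial in $y$ undetermined, and
its linear term would change $\al$. We fix that term with
Eq.~(\ref{outer}). Let
\begin{equation}
d_l(y)=L^2(w_l-w_S)-C\,{\rm Re}\,\Phi(y)\,,\qquad y_*=j_*^{1/3}\,.
\end{equation}
For $y\ge y_*$, Eqs.~(\ref{outer}) and (\ref{large}) give $d_l'=O(1/y)$ and
$d_l''=O(1/y^2)$. For $y\le y_*$, Eqs.~(\ref{third})--(\ref{identity}) give
$d_l'''=O(y_*^{-3}+L^{-1}|\ln z|)$. Integrating twice downward from $y_*$, we
obtain $d_l'=O(1/y_*)$ there as well. Hence, for all $0<z\le z_0$,
\begin{equation}
\label{uniform}
\pa_z(w_l-w_S)=\frac{3C}{2L}\,{\rm Re}\,\Phi'\big(\tfrac32Lz\big)
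+O(L^{-1-\gamma})\,,
\end{equation}
with the fixed exponent $\gamma=1/(6b+12)>0$. Integrating once more from $y=1$
shows that $w_l-w_S=O(L^{-2})$, uniformly up to $z=0$.

\section{The effective-one-body potential and Hamiltonian at the light ring}
\label{sec4}

Since $w_l-w_S=O(L^{-2})$ uniformly, the sum~(\ref{modesum}) is continuous at
$z=0$, where $w_S$ vanishes. Equation~(\ref{aF}) then gives the first term of
Eq.~(\ref{main}), with
\begin{equation}
\label{zeta}
\zeta=\frac89-2\sum_{l=2}^\infty w_l\big|_{z=0}\,.
\end{equation}
Thus $\zeta$ is an absolutely convergent sum of modes evaluated on the light
ring itself.

Next we sum Eq.~(\ref{uniform}) over $l$. Each error term has a limit as
$z\to0$, and the errors are uniformly summable. Their sum therefore tends to a
constant. By Eqs.~(\ref{large}) and (\ref{small}), the function
\begin{equation}
\frac{{\rm Re}\,\Phi'(y)-\sqrt2\,I\,\theta(1-y)}{y}
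\end{equation}
is integrable on $(0,\infty)$, and its Riemann sums converge. What is left is
the harmonic sum over $y<1$, which gives
\begin{equation}
\sum_l\frac1L\,{\rm Re}\,\Phi'\big(\tfrac32Lz\big)
=-\sqrt2\,I\,\ln z+\text{const}+o(1)\,.
\end{equation}
Using Eq.~(\ref{aF}) we arrive at
\begin{equation}
\label{deriv}
\frac d{dz}\big(\sqrt z\,a\big)=\frac{3\sqrt2}4\,C\,I\,\ln z+\text{const}+o(1)\,.
\end{equation}
Since $3\sqrt2\,C/4=2\sqrt6/(9\pi)$, integration yields Eqs.~(\ref{main}) and
(\ref{alog}). The integrand in Eq.~(\ref{alog}) is positive, so the logarithm
is certainly present. Equation~(\ref{main}) also excludes terms in $\sqrt z\,a$
proportional to $\ln z$, $\sqrt z$ or $z\ln^2z$.

A rapidly convergent series for $\al$ follows from the imaginary parts. The
reflection formula for $\Gamma$ gives
\begin{equation}
\label{ImS}
{\rm Im}\,S_j=\frac{e^{-\pi\eps/2}}{2\pi}\times
\begin{cases}(2\kappa+y)^2\,g(\kappa)\,|\Gamma(1/4+i\eps/2)|^2\,,&j\ \text{even},\\[2pt]
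16\,|\Gamma(3/4+i\eps/2)|^2/g(\kappa)\,,&j\ \text{odd}.\end{cases}
\end{equation}
These terms fall off like $e^{-\pi\eps}$, up to powers. Their sum $\sigma(y)$
has the same third derivative as ${\rm Im}\,\Phi$, by Eq.~(\ref{identity}), and
both functions vanish at infinity. Hence $\sigma={\rm Im}\,\Phi$, and
Eq.~(\ref{small}) implies
\begin{equation}
\label{slope}
\al=-\frac{2}{3\sqrt3\,\pi}\,\sigma'(0)\,.
\end{equation}
The terms in Table~\ref{tab1} give $\al\simeq0.2182$. We shall see in
Sec.~\ref{sec5} that $\sigma$ is the synchrotron spectrum of the orbit. The
conservative logarithm is thus fixed by the slope of the radiated spectrum.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|c|}\hline
$j$&0&1&2&3&sum\\\hline\hline
${\rm Im}\,S_j(0)$&0.7851&0.1065&0.0078&0.0005&0.8999\\
$-{\rm Im}\,S_j'(0)$&1.4627&0.2942&0.0230&0.0014&1.7813\\\hline
\end{tabular}
\caption{The first terms of $\sigma(0)$ and $-\sigma'(0)$, from
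Eq.~(\ref{ImS}). The omitted terms add up to less than $10^{-4}$ in each row.
\label{tab1}}
\end{table}

We now turn to the Hamiltonian. The Pad\'e potential of Ref.~\cite{BPB} is
rational in $u$, so no value of its 4PN coefficient reproduces
Eq.~(\ref{main}). Following Refs.~\cite{Dam,Ant}, we move the singular terms
into a dependence on the Schwarzschild Hamiltonian,
$\hat H_S^2=f\,(1+p_\varphi^2u^2+fp_r^2)$. Consider
\begin{equation}
\label{ham}
\hat H_{\rm eff}^2=\hat H_S^2+\eta\left[c_3(u)\,\hat H_S^3
+c_1(u)\,\hat H_S\ln\hat H_S\right],
\end{equation}
with $c_1$ smooth.

At fixed $p_\varphi$, the first-order change in the energy of a circular orbit
is the perturbation evaluated on the geodesic, where $\hat H_S=f/\sqrt z$. The
bracket must therefore equal $a\,(1+p_\varphi^2u^2)=af/z$ there. This
determines
\begin{equation}
c_3=\frac1{f^2}\left[\sqrt z\,a+\tfrac12c_1\,z\ln z-c_1\,z\ln f\right].
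\end{equation}
By Eq.~(\ref{deriv}), $dc_3/du$ has a finite limit at the light ring if and
only if
\begin{equation}
\label{c1}
c_1(1/3)=-2\,\al\,.
\end{equation}
With this value $c_3$ has a continuously differentiable extension through
$u=1/3$, where it equals $9\zeta/4$. With any other value the radial force
diverges logarithmically at $r=3$ along every plunge, since $\hat H_S$ stays
finite and nonzero there. Equation~(\ref{ham}) is constrained only by circular
orbits. Non-circular PN terms can be added as in Ref.~\cite{Ant}.

Our result also constrains the existing parametrization. Reference~\cite{Ant}
writes the redshift correction
$\Delta z=[\sqrt z\,a+u\sqrt z+u(1-4u)]/z$ as
\begin{equation}
\Delta z=\frac{\Delta z^{(0)}}z+\frac{\Delta z^{(1)}}{\sqrt z}
+\frac{\Delta z^{(2)}}z\,\ln\frac z{f^2}\,,
\end{equation}
with three fitted functions that are analytic at the light ring.
Equation~(\ref{main}) requires that, at $u=1/3$,
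\begin{equation}
\label{constraints}
\Delta z^{(1)}=\frac13\,,\qquad\Delta z^{(2)}=0\,,\qquad
\frac{d\Delta z^{(2)}}{du}=-3\,\al\,.
\end{equation}
These three numbers no longer need to be taken from data.

\section{Comparison with self-force and flux calculations}
\label{sec5}

The function $\Phi$ contains no adjustable constant. We can test its real and
imaginary parts separately against results obtained by other methods.

The real part can be compared with the regularization parameters of
Ref.~\cite{HOW}, which come from a local expansion of the singular field in the
Lorenz gauge. At large $l$ the modes of $h_{uu}$ contain a term $D_4/L^4$, where
$D_4$ now denotes the parameter given for circular orbits in Eq.~(27) of
Ref.~\cite{ABDS}. As $r\to3$ that expression is dominated by its term in the
elliptic integral of the second kind. The polynomial multiplying this integral
equals $-1536$ at $r=3$, and one finds
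\begin{equation}
D_4\simeq\frac{32\,m_2}{405\sqrt3\,\pi}\,z^{-7/2}\,.
\end{equation}
Our Eq.~(\ref{large}) gives instead the term
\begin{equation}
m_2\,z^{-3/2}\,\frac{C}{5L^2y^2}
=\frac{32\,m_2}{405\sqrt3\,\pi}\,\frac{z^{-7/2}}{L^4}\,.
\end{equation}
The two agree exactly, although the gauges and the harmonic bases differ. Both
terms of Eq.~(\ref{Phi}) contribute to this comparison.

The imaginary part gives the work done on the particle,
$\dot E_l=\tfrac12m_2\sqrt z\sum_mm\Omega\,{\rm Im}\,h_{uu}^{lm}$. In terms of
the particle energy $E=m_2f/\sqrt z$, this is
\begin{equation}
\dot E_l\simeq\frac4{9\pi}\,\frac{E^2}L\,\sigma(y)\,.
\end{equation}
This is the synchrotron spectrum of Refs.~\cite{GSR,Bar,TGL}, and we claim no
novelty for it. Because the limiting barrier is symmetric, half of the flux
reaches infinity. On the light ring that half is $0.0637\,E^2/L$, by
Table~\ref{tab1}. The Teukolsky calculations of Ref.~\cite{BBCHK} give
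$(0.064\pm0.001)\,E^2/l$.

We have not compared Eq.~(\ref{constraints}) with the numerical coefficients of
the existing redshift fits. A sharper test would be the prediction of
Eq.~(\ref{uniform}) that $L\,\pa_zw_l\to2\,\al$ as $l\to\infty$ at $z=0$. It
involves only finite quantities on the null orbit.

\section{Conclusions}
\label{sec6}

We have replaced a fitted feature of the strong-field EOB potential by a
derived one. At first order in the mass ratio, $\sqrt{1-3u}\;a(u)$ has a finite
limit at the light ring, and its first non-analytic term is
$\al\,(1-3u)\ln(1-3u)$, with $\al$ given by Eq.~(\ref{alog}). The logarithm is
built up by the multipoles $1\ll l\ll(1-3u)^{-1}$, whose behaviour is described
by Eq.~(\ref{uniform}). Its coefficient fixes the $\hat H_S\ln\hat H_S$ term of
a Hamiltonian with a finite force at the light ring, Eq.~(\ref{c1}), and it
constrains the redshift fits used in self-force-informed models,
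Eq.~(\ref{constraints}).

This falls short of a more faithful template family. The constants $\zeta$ and
$a_1$ depend on the low multipoles and must still be evaluated numerically. The
expansion in $\eta$ is taken before the limit $z\to0$, so comparable-mass
binaries still need input from NR. Measuring the effect of the new constraints
on the plunge phase will require evolving the waveforms.

The kernel $(\sinh s\,\sin s)^{-1/2}$ of Appendix~\ref{app} is the focusing
factor of the plane wave that approximates the geometry near the light
ring~\cite{Fra}. This suggests that the integral $I$ also controls equatorial
orbits around a spinning BH, a question that we leave open.

\appendix

\section{The sum over azimuthal modes}
\label{app}

Here we derive Eq.~(\ref{identity}). Euler's Beta integral gives
\begin{equation}
\label{beta}
g(x)=\sqrt{\frac2\pi}\int_0^\infty\frac{e^{-xs}\,ds}{(\sinh s)^{1/2}}\,,\qquad
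\frac1{g(x)}=-\frac14\sqrt{\frac2\pi}\;{\rm Pf}\!\int_0^\infty
\frac{e^{-xs}\,ds}{(\sinh s)^{3/2}}\,,
\end{equation}
where Pf is the Hadamard finite part at $s=0$. We set $x=i\eps$ and rotate the
path onto the ray $s=(1-i)t$, $t>0$. On this ray the binomial series gives
\begin{equation}
\label{binom}
\sum_{j\ {\rm even}}g(\kappa)\,e^{-i\kappa s}=\frac{\sqrt\pi}{(2i\sin s)^{1/2}}\,,
\qquad
\sum_{j\ {\rm odd}}\frac{e^{-i\kappa s}}{g(\kappa)}
=\frac{\sqrt\pi}{2\,(2i\sin s)^{3/2}}\,.
\end{equation}

In the even terms of Eq.~(\ref{Sj}) we write $(2\kappa+y)^2=y^2+4\kappa\eps$.
The factor $\kappa$ acts as $i\,d/ds$ on the first sum in Eq.~(\ref{binom}).
After an integration by parts, the factor $\eps$ acts as $-i\,d/ds$ on
$(\sinh s)^{-1/2}$ in Eq.~(\ref{beta}). With $N=(\sinh s\,\sin s)^{-1/2}$, the
three parts of the sum produce the following kernels, each multiplying
$e^{-iys}$:
\begin{equation}
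y^2g\hat g\;\to\;y^2N\,,\qquad
4\kappa\eps\,g\hat g\;\to\;\cosh s\,\cos s\;N^3\,,\qquad
-\frac{16}{g\hat g}\;\to\;-N^3\,.
\end{equation}
Three $y$ derivatives supply at least one power of $s$ to the first kernel and
three powers to the other two. The finite parts then become ordinary integrals,
and the sums and integrals converge absolutely, so they may be interchanged.
Thus
\begin{equation}
\label{sumint}
\sum_jS_j'''=\int ds\;\pa_y^3\left\{e^{-iys}
\left[y^2N+(\cosh s\,\cos s-1)\,N^3\right]\right\}.
\end{equation}

On the ray we have $\sinh s\,\sin s=-i\Delta(t)$ and
$\cosh s\,\cos s-1=\sinh^2t-\sin^2t$. Hence
\begin{equation}
N\,ds=\sqrt{2/\Delta}\;dt\,,\qquad
(\cosh s\,\cos s-1)\,N^3\,ds=i\sqrt2\,q\,dt\,.
\end{equation}
Equation~(\ref{sumint}) is therefore the third derivative of Eq.~(\ref{Phi})
without its $1/t$ term. That term contributes
\begin{equation}
-\int_0^\infty\frac{dt}t\,\pa_y^3\left[y^2e^{-(1+i)yt}\right]=\frac2y\,,
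\end{equation}
which completes the derivation.

\end{document}
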